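\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\imp}{\Rightarrow}

\title{Reasoning About Common Knowledge\\ with a Finite Sample of the Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the completeness and exponential-time theorems of
Halpern and Shore for knowledge and common knowledge with infinitely many
agents. It treats their five logics together, with the same axioms and the
same oracles. Every consistent formula is shown to have a model in which only
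an explicit finite sample of the agents matters. This yields both
completeness and a reduction to finitely many agents. Satisfiability over the
sample is then decided by eliminating knowledge states of single agents,
rather than worlds.
\end{abstract}

\section{Introduction}

Logics of knowledge are often applied to populations of no fixed size, such
as the nodes of an open network or the traders in a large economy. The
statements $E_G\phi$ (everyone in $G$ knows $\phi$) and $C_G\phi$ ($\phi$ is
common knowledge in $G$) keep their meaning when $G$ is infinite. However,
$E_G\phi$ is then no longer a finite conjunction of statements about
individuals, as it is in the classical theory \cite{FHMV,HM}. Halpern and
Shore \cite{HS} showed that the classical results survive. The group versions
of K, T, S4, S5, and KD45 have natural complete axiomatizations, and they are
decidable in exponential time given oracles for the sizes of certain sets of
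agents.

Their proof is long, and is divided into four cases. In each case a formula
is translated into a language with finitely many artificial agents, a
decision procedure is designed for that language, formal derivations are
extracted from the procedure, and these are translated back. We give one
proof for all five logics. It handles the two main difficulties as follows.
\begin{itemize}
\item
If $G$ is infinite, the axioms do not let us pass from $\neg E_G\phi$ to a
particular member of $G$ who fails to know $\phi$. We choose a finite
\emph{sample} of the actual agents, give each of them a simple one-agent
frame, and take worlds to be tuples of points, one from each frame.
Transitivity and the other conditions on the relations are then inherited
from the coordinates. The construction starts from a \emph{consistent}
formula, so it proves completeness and the reduction to finitely many agents
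together. No formula or derivation is translated, and the algorithm plays no
part.
\item
The sample may be exponentially large, so there may be doubly exponentially
many ways to say what all its members know. There are only exponentially many
ways to name \emph{one} member and say what she knows. We run the usual
elimination procedure on these \emph{views}. A single algorithm then serves
for all five logics.
\end{itemize}

Several ingredients come from \cite{HS}: sorting agents by the groups that
contain them; the counting thresholds $0$, $1$, and $|\phi|$; the use of two
alternating agents for S4, and of $|\phi|+1$ agents and shortest paths for S5
and KD45; and the use of maximal intersections for KD45. Our profiles
resemble the ``complete states'' of \cite[Section~4.3]{HS}, where a
computation over subsets like ours also appears. The relations of
Lemma~\ref{canon} are those of Kozen and Parikh \cite{KP}, and elimination is
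due to Pratt \cite{Pratt}. Tuples of local states are familiar from
interpreted systems \cite{FHMV}, and assembling a model from one-agent frames
is the theme of work on fusions of modal logics \cite{KW}. Among later
papers, Humml and Schr\"oder \cite{HuS} prove completeness and an
exponential-time bound for common knowledge among groups described in a
separate logic. Their language lacks $E_G$, and their upper bound goes
through the full $\mu$-calculus. {\AA}gotnes \cite{Ag} uses alternating
agents to axiomatize common belief alone, for a fixed finite group. We use no
result from any of these papers. The only theorems we quote are classical
ones needed for the lower bound.

Section~\ref{review} recalls the logics. Section~\ref{main} states the
theorems and shows how to find a sample, and Section~\ref{proofs} completes
the proofs.

\section{Syntax, Semantics, and Axioms: A Short Review}\label{review}

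\paragraph{Syntax:}
Fix a set $\A$ of agents, an arbitrary family $\G$ of nonempty subsets of
$\A$, and an infinite supply of primitive propositions. (That the supply is
infinite matters only for the lower bound.) Formulas are built using $\neg$,
$\land$, the operators $K_i$ for $i\in\A$, and the operators $E_G$ and $C_G$
for $G\in\G$. In the length $|\phi|$, each $C_G$ counts as three symbols, and
each $K_i$, $E_G$, and primitive proposition counts as one. As in \cite{HS},
we identify $K_i$ with $E_{\{i\}}$; axioms E1 and E2 below justify this when
both are in the language. A \emph{group} is a member of
$\G_\A=\G\cup\{\{i\}:i\in\A\}$.

\paragraph{Semantics:}
Throughout, $L$ is one of K, T, S4, S5, KD45. A binary relation is an
\emph{$L$-relation} if it is, respectively, arbitrary; reflexive; reflexive
and transitive; an equivalence relation; serial, transitive, and Euclidean.
We call T, S4, and S5 the \emph{reflexive} logics.

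An \emph{$L$-structure over $B\subseteq\A$} consists of a set of states, a
truth assignment at each state, and an $L$-relation $\K_i$ on the states for
each $i\in B$. A \emph{$G$-step} is a pair in $\bigcup_{i\in G\cap B}\K_i$,
and a state is \emph{$G$-reachable} from $w$ if one or more $G$-steps lead to
it from $w$. The formula $E_G\psi$ holds at $w$ if $\psi$ holds after every
$G$-step from $w$. The formula $C_G\psi$ holds at $w$ if $\psi$ holds at every
state $G$-reachable from $w$. A formula is \emph{satisfiable over $B$} if it
holds at some state of some $L$-structure over $B$. The intended semantics is
the case $B=\A$.

\paragraph{Axioms:}
The system for K contains the propositional tautologies, modus ponens, and
the following, for $i\in\A$ and $G\in\G$.
\begin{description}
\item[K1, E3.] $(\Box\psi\land\Box(\psi\imp\theta))\imp\Box\theta$, where
$\Box$ is $K_i$ or $E_G$.
\item[KGen, EGen.] From $\psi$ infer $\Box\psi$, where $\Box$ is $K_i$ or
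$E_G$.
\item[E1.] $E_G\psi\imp K_i\psi$, if $i\in G$.
\item[E2.] $(E_{H_1}\psi\land\dots\land E_{H_k}\psi)\imp E_G\psi$, if
$H_1,\dots,H_k\in\G_\A$ cover $G$.
\item[C1.] $C_G\psi\imp E_G(\psi\land C_G\psi)$.
\item[RC1.] From $\chi\imp E_G(\psi\land\chi)$ infer $\chi\imp C_G\psi$.
\end{description}
The other systems draw on these axioms, numbered as in \cite{HS}:
\[
\begin{array}{ll@{\qquad}ll}
\textbf{K2.}& K_i\psi\imp\psi &
\textbf{K5.}& \neg K_i\psi\imp K_i\neg K_i\psi\\
\textbf{K3.}& \neg K_i\,\mathit{false} &
\textbf{E4.}& E_G(E_G\psi\imp\psi)\\
\textbf{K4.}& K_i\psi\imp K_iK_i\psi &
\textbf{E6.}& \neg\psi\imp E_G\neg E_G\psi.
\end{array}
\]
For T add K2; for S4 add K2, K4; for S5 add K2, K4, K5, E6; and for KD45 add
K3, K4, K5, E4. We write $\vdash$ for provability in the system for $L$.

Each $E_G$ is provably monotone and commutes with conjunction; we use this
without comment. The schemes E2, E4, and E6 are also available for $G=\{i\}$
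in the systems that contain them: they follow from E1, from K5, and from K2
and K5, respectively. Finally, the converse of C1 is provable. Indeed, for
$\chi=E_G(\psi\land C_G\psi)$, C1 gives $\vdash\chi\imp E_G(\psi\land\chi)$,
and RC1 applies.

\section{The Main Results and the Notion of a Sample}\label{main}

The two theorems below are Theorems~3.1 and~3.4 of \cite{HS}.

\begin{theorem}\label{complete}
For each of the five logics $L$, the system for $L$ is sound and complete
with respect to $L$-structures over $\A$.
\end{theorem}

The second theorem involves oracles. For $m\ge0$, let $\G^m$ be the least
family that includes $\G_\A$ and contains every set $G-\bigcup\HH$ having at
most $m$ elements, where $G\in\G_\A$ and $\HH\subseteq\G^m$ is finite. Given
any $G\in\G_\A$, finite $\HH\subseteq\G^m$, and $k\le m$, the oracle $O_m$
says whether $|G-\bigcup\HH|>k$.\footnote{The definition in \cite{HS} is
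printed with $k<m$, which would leave $O_0$ nothing to answer. Proposition~3.3
and Section~4.5 there use $k\le m$.} The oracle $O'$ says whether finitely many
given groups have a common member. A query takes unit time.

Since names of groups have unit length, we treat them as atomic symbols. An
algorithm can use the names in its input and finitely many names built into
its program. (The lower bound needs such a convention. Otherwise a group
could encode the answers, and the oracle could be used to look them up.)

\begin{theorem}\label{complexity}
Allow the oracle $O_0$ for K and T, $O_1$ for S4, $O_{|\phi|}$ for S5, and
both $O_{|\phi|}$ and $O'$ for KD45. There are constants $c,d>0$, independent
of $\A$, such that for each of these logics:
\begin{enumerate}
\item[(a)] some algorithm decides in time $2^{c|\phi|}$ whether $\phi$ is
satisfiable over $\A$;
\item[(b)] if some group has at least two members, then every algorithm for
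this problem takes time at least $2^{d|\phi|}$ on infinitely many formulas
$\phi$.
\end{enumerate}
\end{theorem}

Fix $L$ and $\phi$. Let $n=|\phi|$, and let $\G_\phi$ consist of the groups,
at most $n$ in number, that occur in $\phi$. (Two names for the same set may
be kept as separate members of $\G_\phi$.) Put
\[
m=0\ \text{ for K and T},\qquad m=1\ \text{ for S4},\qquad
m=n\ \text{ for S5 and KD45}.
\]
Some counting of agents is unavoidable. For instance, $E_Gp\land\neg E_GE_Gp$
is S4-satisfiable exactly when $|G|\ge2$. The next definition says how much
counting is enough.

\begin{definition}
A \emph{sample} for $\phi$ is a finite set $B\subseteq\A$, partitioned into
\emph{named} agents and \emph{spare} agents, such that
\begin{description}
\item[B1.] for all $G\in\G_\phi$ and $\HH\subseteq\G_\phi$, the set
$G-\bigcup\HH$ either consists of named agents or contains at least $m+1$
spare agents;
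\item[B2.] if $L$ is KD45, every nonempty intersection of one or more groups
in $\G_\phi$ meets $B$.
\end{description}
\end{definition}

\begin{proposition}\label{sample}
There is a sample $B$ of size at most $(m+1)2^n$. With the oracles allowed
for $L$, the sets $G\cap B$ for $G\in\G_\phi$ can be computed, up to a
renaming of the agents in $B$, in time $2^{O(n)}$.
\end{proposition}

\begin{proof}
For nonempty $X\subseteq\G_\phi$, let $A_X$ be the set of agents who belong
to the groups in $X$ and to no other group in $\G_\phi$. Call $X$
\emph{small} if $|A_X|\le m$. Call $X$ \emph{visible} if, for some $G\in X$,
every $Y$ with $G\in Y\subsetneq X$ is small. Note that these $Y$ are then
visible too. For each visible $X$, put all of $A_X$ among the named agents if
$X$ is small, and otherwise put $m+1$ members of $A_X$ among the spare agents.

The set $G-\bigcup\HH$ is the union of the $A_X$ with
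$G\in X\subseteq\G_\phi-\HH$. If all these $X$ are small, then all are
visible, and the set consists of named agents. Otherwise a minimal one that
is not small is visible, and supplies $m+1$ spare agents. So B1 holds.

For KD45, consider also the maximal nonempty $X$ with
$\bigcap X\ne\emptyset$. For these, $A_X=\bigcap X$. If such an $X$ is not
visible, add one member of $A_X$ to the named agents. This preserves B1 and
secures B2. The oracle $O'$ finds these $X$.

It remains to find the visible $X$, and $\min(|A_X|,m+1)$ for each of them.
Take the sets $X$ in order of size. By the note above, the answers already
obtained tell us whether $X$ is visible. If it is, with witness $G$, then
\[
A_X=G-\Bigl(\,\bigcup(\G_\phi-X)\ \cup\bigcup_{G\in Y\subsetneq X}A_Y\Bigr).
\]
By induction, each $A_Y$ here lies in $\G^m$. So $O_m$ determines
$\min(|A_X|,m+1)$ in $m+1$ queries, and $A_X\in\G^m$ if $X$ is small. Written
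with pointers to the earlier $A_Y$, the queries have size $2^{O(n)}$.
\end{proof}

Agents outside the sample can always be restored.

\begin{proposition}\label{extend}
If $\phi$ is satisfiable over a sample $B$, then it is satisfiable over $\A$.
\end{proposition}

\begin{proof}
We extend a structure over $B$ by defining $\K_i$ for $i\notin B$, without
creating a new $G$-step for any $G\in\G_\phi$. For K, use the empty relation.
For the reflexive logics, use the identity; each $G\in\G_\phi$ meets $B$ by
B1 with $\HH=\emptyset$, so loops are $G$-steps already. For KD45, use the
identity if $i$ is in no group of $\G_\phi$. Otherwise B2 gives $j\in B$
lying in every group of $\G_\phi$ that contains $i$, and we put $\K_i=\K_j$.
\end{proof}

Two tasks remain for completeness and the upper bound. We must show that a
consistent formula is satisfiable over its sample, and we must decide
satisfiability over $B$ in time polynomial in $|B|$ and $2^n$.

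\section{Proving the Main Results}\label{proofs}

\subsection{Types}

Let $\Sigma$ consist of the subformulas of $\phi$, together with
$\psi\land C_G\psi$ and $E_G(\psi\land C_G\psi)$ for each subformula
$C_G\psi$. Then $|\Sigma|\le n$. A \emph{type} is a set $s\subseteq\Sigma$
such that, whenever the formula on the left belongs to $\Sigma$,
\begin{itemize}
\item $\neg\psi\in s$ iff $\psi\notin s$;
\item $\psi\land\theta\in s$ iff $\psi\in s$ and $\theta\in s$;
\item $C_G\psi\in s$ iff $E_G(\psi\land C_G\psi)\in s$.
\end{itemize}
A pair $(s,t)$ of sets of formulas is \emph{safe for $i$} if $\psi\in t$
whenever $E_G\psi\in s\cap\Sigma$ and $i\in G$.

\begin{lemma}\label{truth}
Suppose that each state $w$ of a structure over $B$ has a type $s(w)$, whose
primitive propositions are those true at $w$, and that
\begin{description}
\item[H1.] $(s(w),s(w'))$ is safe for $i$ whenever $(w,w')\in\K_i$;
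\item[H2.] if $E_G\psi\in\Sigma-s(w)$, some $G$-step leads from $w$ to a
state whose type omits $\psi$;
\item[H3.] if $C_G\psi\in\Sigma-s(w)$, some state whose type omits $\psi$ is
$G$-reachable from $w$.
\end{description}
Then a formula in $\Sigma$ holds at $w$ iff it belongs to $s(w)$.
\end{lemma}

\begin{proof}
Use induction on the formula. The Boolean cases follow from the definition of
a type, and the case $E_G\psi$ from H1 and H2. If $C_G\psi\in s(w)$, then by
H1 every $G$-step from $w$ leads to a type containing both $\psi$ and
$C_G\psi$. Hence $\psi$ belongs to the type of every $G$-reachable state. The
converse is H3.
\end{proof}

We also use the standard way of reading off a relation from what an agent
knows. Think of $s$ as the facts at a state and of $v$ as the facts that the
agent knows there. Write $v\triangleright(s',v')$ if
\[
v\subseteq s',\quad\text{and in addition}\quad
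v\subseteq v'\ \text{ for S4},\qquad v=v'\ \text{ for S5 and KD45}.
\]
Suppose that each element $x$ of some set carries a pair $(s_x,v_x)$, and
relate $x$ to $y$ when $v_x\triangleright(s_y,v_y)$. This relation is
transitive for S4, S5, and KD45, and Euclidean for S5 and KD45. So it is an
$L$-relation \emph{as soon as it is reflexive or serial where $L$ requires
this}. It is reflexive iff $v_x\subseteq s_x$ for all $x$.

\subsection{Building a model over the sample}

\begin{proposition}\label{model}
If $\phi$ is consistent and $B$ is a sample for $\phi$, then $\phi$ is
satisfiable over $B$.
\end{proposition}

Let $\Sigma^+=\Sigma\cup\{K_i\theta: i\text{ named},\ \theta\in\Sigma\}$. For
$s\subseteq\Sigma^+$, let $\hat s$ be the conjunction of the formulas in $s$
and the negations of those in $\Sigma^+-s$. Call $s$ a \emph{label} if
$\hat s$ is consistent. The disjunction of $\hat s$ over all labels is
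provable, so some label contains $\phi$. If $s$ is a label, then
$s\cap\Sigma$ is a type, by C1 and its converse.

For labels $s,t$ and a group $G$, write $s\leadsto_G t$ if
$\hat s\land\neg E_G\neg\hat t$ is consistent. Since
$\vdash\hat s\imp E_G\neg\hat t$ for all other labels $t$, we have
\begin{equation}\label{next}
\vdash\ \hat s\imp E_G\bigvee\{\hat t: s\leadsto_G t\}.
\end{equation}

\begin{lemma}\label{canon}
Let $G$ be a group and let $s,t$ be labels.
\begin{enumerate}
\item[(a)] If $s\leadsto_G t$ and $\vdash\hat s\imp E_G\theta$, then
$\hat t\land\theta$ is consistent.
\item[(b)] If $E_G\psi\in\Sigma-s$, then one $\leadsto_G$-step leads from $s$
to a label omitting $\psi$. If $C_G\psi\in\Sigma-s$, then some nonempty
$\leadsto_G$-path does.
\item[(c)] If $s\leadsto_G t$ and finitely many groups cover $G$, then
$s\leadsto_H t$ for one of these groups $H$.
\item[(d)] The relation $\leadsto_G$ is reflexive for the reflexive logics,
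and symmetric for S5. For KD45 it is serial, and $s\leadsto_G t$ implies
$t\leadsto_G t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\vdash\theta\imp\neg\hat t$, and so
$\vdash\hat s\imp E_G\neg\hat t$.

(b) If every successor of $s$ contains $\psi$, then (\ref{next}) gives
$\vdash\hat s\imp E_G\psi$, so $E_G\psi\in s$. Next suppose that every label
$u$ at the end of a nonempty path from $s$ contains $\psi$. Let $\chi$ be the
disjunction of $\hat s$ and these $\hat u$. By (\ref{next}),
$\vdash\chi\imp E_G(\psi\land\chi)$. So RC1 gives $C_G\psi\in s$.

(c) If $\vdash\hat s\imp E_H\neg\hat t$ for every $H$ in the cover, then
$\vdash\hat s\imp E_G\neg\hat t$ by E2.

(d) Recall that $G\ne\emptyset$. By E1 and K2,
$\vdash\hat s\imp\neg E_G\neg\hat s$, which gives reflexivity. By E1 and K3,
$\vdash\neg E_G\,\mathit{false}$, so (\ref{next}) gives seriality. For S5,
suppose that $t\not\leadsto_G s$, that is,
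$\vdash\neg E_G\neg\hat s\imp\neg\hat t$. By E6,
$\vdash\hat s\imp E_G\neg E_G\neg\hat s$. Hence
$\vdash\hat s\imp E_G\neg\hat t$, that is, $s\not\leadsto_G t$. For KD45,
suppose that $t\not\leadsto_G t$. Then
$\vdash(E_G\neg\hat t\imp\neg\hat t)\imp\neg\hat t$. So
$\vdash E_G\neg\hat t$ by E4, and $s\not\leadsto_G t$ for all $s$.
\end{proof}

\paragraph{One frame for each agent:}
For each $i\in B$ we define a finite set $F_i$ of labelled points, with an
$L$-relation whose pairs we call \emph{arrows}. Every label will occur in
$F_i$, and the two labels along any arrow will form a safe pair for $i$.

Let $i$ be named. The points of $F_i$ are the labels themselves. Put
$v_i(s)=\{\theta\in\Sigma:K_i\theta\in s\}$, and draw an arrow from $s$ to
$t$ if $v_i(s)\triangleright(t,v_i(t))$. Arrows are safe, by E1. Moreover,
\emph{every pair $s\leadsto_{\{i\}}t$ is an arrow}. Indeed,
Lemma~\ref{canon}(a) gives $v_i(s)\subseteq t$. Together with K4 it gives
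$v_i(s)\subseteq v_i(t)$, and together with K5 it gives the reverse
inclusion. By Lemma~\ref{canon}(d), the arrows are therefore reflexive or
serial where required, so they form an $L$-relation.

Let $j$ be spare. Call $(s,t)$ a \emph{$j$-pair} if $s\leadsto_H t$ for every
$H\in\G_\phi$ that contains $j$. By Lemma~\ref{canon}(a), $j$-pairs are safe
for $j$. The set of $j$-pairs has the properties listed in
Lemma~\ref{canon}(d). All but seriality are preserved by intersections, and
seriality holds because $s\leadsto_{\{j\}}t$ makes $(s,t)$ a $j$-pair, by
Lemma~\ref{canon}(c). For K and T, the points of $F_j$ are the labels and the
arrows are the $j$-pairs. For the other logics, $F_j$ is the disjoint union
of the following pieces.
\begin{description}
\item[S4.] For each label $s$: a root labelled $s$, with an arrow to a leaf
labelled $t$ for every $j$-pair $(s,t)$, and a loop at every point.
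\item[S5.] For each $j$-pair $(s,t)$: a root labelled $s$ and a leaf labelled
$t$, with all four arrows.
\item[KD45.] For each $j$-pair $(s,t)$: a root labelled $s$ and a leaf
labelled $t$, with an arrow from each of them to the leaf.
\end{description}
In every case the arrows form an $L$-relation. By the properties just noted,
every label occurs, and the labels along each arrow form a $j$-pair.

\paragraph{Worlds:}
Consider a label $s$ and a formula $E_G\psi$ or $C_G\psi$ in $\Sigma$. If a
nonempty $\leadsto_G$-path leads from $s$ to a label omitting $\psi$, fix a
shortest one, with first step $s\leadsto_G t$, and call $(G,t)$ a
\emph{demand} of $s$. Thus $s$ has at most $n$ demands.

A \emph{world} is a label $s$ together with a point $x_i\in F_i$ labelled $s$
for each $i\in B$, such that every demand $(G,t)$ of $s$ is \emph{met}: for
some $i\in G\cap B$, there is an arrow from $x_i$ to a point labelled $t$.

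The next lemma is the heart of the proof. It says that the demands can still
be met after any one coordinate has been prescribed.

\begin{lemma}\label{onto}
Every label is the label of a world. Moreover, for all $k\in B$ and
$x\in F_k$, some world has $x_k=x$.
\end{lemma}

\begin{proof}
We prove the second claim, with $s$ the label of $x$. For the first, ignore
$k$ and $x$. Put $x_k=x$, and put $x_i=s$ for all named $i$; these choices
agree if $k$ is named.

Let $(G,t)$ be a demand of $s$ that no named agent meets. Then
$s\not\leadsto_{\{i\}}t$ for all named $i\in G$. Put
$\HH=\{H\in\G_\phi:s\not\leadsto_H t\}$. Since $s\leadsto_G t$,
Lemma~\ref{canon}(c) shows that $G$ is not covered by $\HH$ together with the
singletons of its finitely many named members. By B1, therefore,
$G-\bigcup\HH$ contains $m+1$ spare agents. Call them the \emph{candidates}
for the demand. Each candidate $j$ belongs to $G$, and $(s,t)$ is a $j$-pair.

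For K and T, put $x_j=s$ for all spare $j$, which agrees with $x_k=x$. Then
every candidate meets its demand. For S4, let $x_j$ be the root labelled $s$
for all spare $j\ne k$. Each remaining demand has a candidate other than $k$,
who meets it. For S5 and KD45, at most $n$ demands remain, and each has at
least $n$ candidates other than $k$. So we can assign distinct such
candidates to them, one demand at a time. If $j$ is assigned to $(G,t)$, let
$x_j$ be the root of the piece for $(s,t)$. Fill the remaining coordinates
with any points labelled $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Take the worlds as states. A world with label $s$ gets the type
$s\cap\Sigma$ and the corresponding truth assignment. Put $(w,w')\in\K_i$ if
$F_i$ has an arrow from the $i$th coordinate of $w$ to that of $w'$.
Reflexivity, symmetry, transitivity, and the Euclidean property pass from
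$F_i$ to $\K_i$ directly, and seriality does so by Lemma~\ref{onto}. Thus we
have an $L$-structure over $B$. It satisfies H1 because arrows are safe.

If $(G,t)$ is a demand of the label of $w$, then some $G$-step leads from $w$
to a world labelled $t$, since the arrow that meets the demand ends at a
coordinate of some world. Now let $E_G\psi$ or $C_G\psi$ be in $\Sigma$, and
suppose that a shortest nonempty $\leadsto_G$-path from the label of $w$ to a
label omitting $\psi$ has length $\ell$. Following the corresponding demand,
we reach either a label omitting $\psi$ (if $\ell=1$) or a label for which
this length is $\ell-1$. By induction, $\ell$ $G$-steps lead from $w$ to a
world whose type omits $\psi$. So H2 and H3 follow from
Lemma~\ref{canon}(b). Some world has $\phi$ in its label, and $\phi$ holds
there by Lemma~\ref{truth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
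Soundness is routine. In particular, E6 is valid because $\K_i$ is symmetric,
E4 because a Euclidean relation has a loop at the end of each of its pairs,
and RC1 preserves validity by induction on the length of a path. For
completeness, a consistent formula has a sample by
Proposition~\ref{sample}. It is satisfiable over the sample by
Proposition~\ref{model}, and hence over $\A$ by Proposition~\ref{extend}.
\end{proof}

\subsection{Dealing with exponentially many agents}

\begin{proposition}\label{decide}
Given $\phi$, a finite set $B$, and the sets $G\cap B$ for $G\in\G_\phi$, we
can decide whether $\phi$ is satisfiable over $B$ in time polynomial in $|B|$
and $2^n$.
\end{proposition}

\begin{proof}
A \emph{view} is a pair $(i,v)$ with $i\in B$ and $v\subseteq\Sigma$. A
\emph{profile} is a type $s$ together with one view $(i,v_i)$ for each
$i\in B$, such that $v_i\subseteq s$ if $L$ is reflexive, and such that for
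all $E_G\psi\in\Sigma$,
\begin{equation}\label{profile}
E_G\psi\in s\quad\text{iff}\quad\psi\in v_i\text{ for all }i\in G\cap B.
\end{equation}
Let $V$ be a set of views. The states of the structure $M(V)$ are the
profiles all of whose views lie in $V$, with truth assignments given by their
types. A \emph{successor} of the view $(i,v)$ is a state
$(s',(j,v'_j)_{j\in B})$ of $M(V)$ with $v\triangleright(s',v'_i)$. The
relation $\K_i$ joins each state to the successors of its $i$th view.

A view \emph{refutes} $\psi$ if it has a successor whose type omits $\psi$.
The view $(i,v)$ is \emph{supported} by $V$ if
\begin{description}
\item[D1.] it refutes every $\psi\in\Sigma-v$;
\item[D2.] whenever $C_G\psi\in\Sigma$, $i\in G$, and
$\psi\land C_G\psi\notin v$, zero or more $G$-steps lead from one of its
successors to a state whose type omits $\psi$;
\item[D3.] for KD45, it has a successor.
\end{description}
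The algorithm starts with the set $V$ of all views, and deletes unsupported
views until none remains. It accepts if some state of the final $M(V)$ has
$\phi$ in its type.

\emph{Correctness.} The final $M(V)$ is an $L$-structure, by D3 and the
remark on $\triangleright$. Condition H1 follows from (\ref{profile}), and H2
from (\ref{profile}) and D1. If $C_G\psi\in\Sigma-s$, then
$E_G(\psi\land C_G\psi)\notin s$, so H3 follows from (\ref{profile}) and D2.
By Lemma~\ref{truth}, an accepted formula is satisfiable over $B$.

Conversely, let $M$ be an $L$-structure over $B$ in which $\phi$ holds
somewhere. Each state $x$ of $M$ has a profile: $s(x)$ is the set of formulas
in $\Sigma$ true at $x$, and $v_i(x)$ is the set of those that $i$ knows at
$x$. If $(x,y)\in\K_i$, then $v_i(x)\triangleright(s(y),v_i(y))$. This is
because transitivity puts the $\K_i$-successors of $y$ among those of $x$,
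and the Euclidean property gives the reverse inclusion. As long as $V$
contains all the views $(i,v_i(x))$, passing to profiles therefore maps
$\K_i$-pairs of $M$ to $\K_i$-pairs of $M(V)$. The states and paths of $M$
then witness D1--D3 for these views. So none of them is ever deleted, and the
algorithm accepts.

\emph{Running time.} We never list the profiles. We need only answer
questions of the following kind: does $M(V)$ have a state with a given type
$s$ that contains at most two given views? Put
\[
e(i,v)=\{E_G\psi\in\Sigma: i\in G,\ \psi\notin v\}.
\]
Condition (\ref{profile}) says that $\bigcup_{i\in B}e(i,v_i)$ is exactly the
set of formulas of the form $E_G\psi$ in $\Sigma-s$. The other requirements
(membership in $V$, agreement with the given views, and $v_i\subseteq s$ for
reflexive $L$) restrict each $v_i$ separately. So go through the agents one
at a time, keeping the list of all unions obtainable from permitted views of
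the agents seen so far. The list never has more than $2^n$ entries, and the
last list answers the question.

By trying all pairs $(s',v'_i)$, we can now find which views have successors
and which formulas each view refutes. This settles D1 and D3. In the same way
we can compute the graph on $V$ with an edge from $(i,v)$ to $(j,u)$ whenever
some successor of $(i,v)$ contains the view $(j,u)$. The $\K_j$-successors of
a state depend only on its $j$th view. Hence the conclusion of D2 holds iff a
path in this graph, possibly of length zero and using only views of agents in
$G$, leads from $(i,v)$ to a view that refutes $\psi$. There are at most
$|B|2^n$ views, and so at most that many deletions. The total time is
polynomial in $|B|$ and $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}(a)]
Compute a sample $B$ by Proposition~\ref{sample}. If $\phi$ is satisfiable
over $\A$, it is consistent by soundness, and so satisfiable over $B$ by
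Proposition~\ref{model}. The converse is Proposition~\ref{extend}. Since
$|B|\le(n+1)2^n$, Proposition~\ref{decide} decides the question in time
$2^{O(n)}$, with an absolute constant in the exponent.
\end{proof}

\subsection{The lower bound}

Halpern and Shore quote this bound from the two-agent case \cite{HM}, which
rests on work of Fischer and Ladner. We include the short reduction, since
the given group may have more than two members. The device of simulating one
modal step by the steps of two agents is standard; see \cite{HM}.

We use the following result \cite[Section~4]{FL}. Let $Z$ be a language
accepted by an alternating Turing machine in linear space. From a word $z$
one can compute in polynomial time formulas $\alpha$ and $\beta$ of ordinary
modal logic with one operator $\Box$, each of $O(|z|)$ symbols, such that
$z\in Z$ iff some Kripke structure satisfies $\beta$ at every state and
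$\alpha$ at some state. (In the notation of dynamic logic, this is the
satisfiability of $\alpha\land[a^*]\beta$.) Alternating linear space contains
deterministic time $2^{O(|z|)}$ \cite{CKS}. By the time hierarchy theorem, we
may thus fix such a $Z$ that is not decidable in time $O(2^{|z|})$.

\begin{proof}[Proof of Theorem~\ref{complexity}(b)]
Let $a$ and $b$ be distinct members of $G\in\G$, and let $r$ be a fresh
primitive proposition. Let $\psi\mapsto\psi'$ be the translation that fixes
primitive propositions, commutes with the connectives, and sends $\Box\psi$
to $K_a(\neg r\imp K_b(r\imp\psi'))$. Put
\[
\phi_z=r\land\alpha'\land\beta'\land C_G(r\imp\beta').
\]
Then $|\phi_z|=O(|z|)$, with a constant independent of $\A$.

Suppose that $\phi_z$ holds at a state $x_0$ of any structure over $\A$. Let
$U$ consist of $x_0$ and the states satisfying $r$ that are $G$-reachable
from it. For $x,y\in U$, put $x\to y$ if some state $u$ satisfying $\neg r$
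has $(x,u)\in\K_a$ and $(u,y)\in\K_b$. By induction, $\psi$ holds at $x$ in
$(U,\to)$ iff $\psi'$ holds at $x$ in the given structure. So $z\in Z$.

Conversely, let $(U,\to)$ satisfy $\beta$ everywhere and $\alpha$ somewhere.
Add each edge as a new state, and make $r$ true exactly on $U$. Let the
classes of $\K_a$ consist of a vertex and its outgoing edges, and those of
$\K_b$ of a vertex and its incoming edges. Give all other agents the identity
relation. This is an $L$-structure for every $L$, and the same induction
shows that $\phi_z$ holds at one of its states.

On the inputs $\phi_z$, an algorithm can mention only a fixed finite list of
groups. Its queries can thus be answered in polynomial time from a finite
table giving the sizes of the Boolean combinations of these groups. If it
took time less than $2^{d|\phi|}$ on all but finitely many formulas, we could
decide $Z$ in time polynomial in $|z|$ and $2^{d|\phi_z|}$, with a degree
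independent of $\A$ and of the algorithm. For small enough $d$, this
contradicts the choice of $Z$.
\end{proof}

\section{Conclusions}

The proof separates the parts played by the oracles, the axioms, and the
algorithm. The oracles serve only to find the sample. The axioms show that
each demand can be met either by a named agent or by any of several spare
ones. The algorithm concerns finitely many agents and uses neither oracles
nor axioms. Since the worlds of Proposition~\ref{model} are finite in number,
the proof also gives the finite model property for all five logics, whatever
the size of $\A$.

Two questions raised in \cite{HS} are not addressed here.
\begin{itemize}
\item
One may charge for oracle queries and ask for matching upper and lower
bounds. For the upper bound, only the cost of Proposition~\ref{sample} would
change.
\item
One may add distributed knowledge, which is interpreted by intersections of
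the $\K_i$. Our tuples are designed to control unions, so a further idea
seems to be needed.
\end{itemize}

\end{document}
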